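\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{On {\bf B}-representations of rigid analytic spaces}
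\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the {\bf B}-representations of a proper log canonical rigid
analytic pair are finite if the residue field has characteristic zero, with no
algebraicity or K\"ahler type assumption. Over a $p$-adic field we show that
they are finite modulo scalars, and we determine the Kodaira dimensions in
which the group of scalars can be infinite.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero which is
complete for a nontrivial non-archimedean absolute value, and we write $k$ for
its residue field. By a classical theorem of Nakamura--Ueno and Deligne, the
bimeromorphic automorphisms of a Moishezon manifold act on each space of
pluricanonical forms through a finite group (cf. \cite[14.10]{Ueno75}). This
reduces many questions about automorphisms to the fibers of the Iitaka
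fibration, and the version for projective pairs is a key step toward abundance
on non-normal varieties (cf. \cite{Fujino00,Gongyo13,FG14,HX16}). The theorem
is false for general compact complex manifolds, already for tori (cf.
\cite[14.6]{Ueno75}). Proper rigid analytic spaces need not be algebraic
either: they include Hopf surfaces, as well as tori and K3 surfaces without
non-constant meromorphic functions. Our purpose is to decide whether the
theorem holds for them. We use the following terminology.

\begin{definition}
A {\it modification} is a proper morphism of irreducible reduced rigid spaces
which is an isomorphism over a dense Zariski open subset. Let $X$ be a normal,
connected, proper rigid space over $K$ and $\Delta$ a $\Q$-divisor such that
$K_X+\Delta$ is a $\Q$-line bundle. On a log resolution $\alpha:W\to X$ write
$\alpha^*(K_X+\Delta)=K_W+\Delta_W$. We call $(X,\Delta)$ a {\it proper log
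canonical pair} if the coefficients of $\Delta_W$ are at most $1$. The group
$\Bim(X,\Delta)$ consists of the maps $\beta\circ\alpha^{-1}$, where
$\alpha,\beta:W\to X$ are log resolutions giving the same divisor $\Delta_W$.
For $m\ge1$ it acts on the finite dimensional space
$$V_m=H^0(W,\cO_W(mK_W+\lfloor m\Delta_W\rfloor)),$$
which is independent of $W$. Following \cite{Fujino00}, this action
$$\rho_m:\Bim(X,\Delta)\to\GL(V_m)$$
is called the {\bf B-representation}. We denote by $\bar\rho_m$ its composition
with $\GL(V_m)\to\PGL(V_m)$.
\end{definition}

Our first result is that, in residue characteristic zero, the complex
counterexamples have no analogue.

\begin{theorem}\label{t-zero}
Assume that ${\rm char}\,k=0$. Then for every proper log canonical pair
$(X,\Delta)$ over $K$ and every $m\ge1$, the image of $\rho_m$ is finite.
\end{theorem}

Half of the proof is valid in any residue characteristic.

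\begin{theorem}\label{t-proj}
For every proper log canonical pair $(X,\Delta)$ over $K$ and every $m\ge1$,
the image of $\bar\rho_m$ is finite.
\end{theorem}

\begin{rmk}
For projective pairs with $K_X+\Delta$ semi-ample, the finiteness of $\rho_m$
is due to Fujino--Gongyo \cite{FG14} and Hacon--Xu \cite{HX16}; see
\cite{Fujino25} for projective morphisms of complex spaces. Beyond the
algebraic case, the closest results are over $\C$. Nakayama--Zhang
\cite[Theorem A]{NZ09} showed that a dominant self-map of a compact K\"ahler
manifold has finite order on the pluricanonical image. Loginov--Shramov
\cite{LS25} asked whether $\bar\rho_m$ has finite image for every compact
complex manifold $X$, and proved this when $\kappa(X)=\dim X-1$. Theorem
\ref{t-proj} answers the non-archimedean counterpart of their question. We know
of no earlier version of \eqref{t-zero} or \eqref{t-proj} for non-algebraic
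rigid spaces, even for $X$ smooth and $\Delta=0$. We assume neither
semi-ampleness nor the existence of a formal model with projective special
fiber, which is the usual substitute for the K\"ahler condition.
\end{rmk}

The last part of the paper concerns $p$-adic fields, where the scalars cannot
be ignored.

\begin{theorem}\label{t-padic}
Assume that ${\rm char}\,k=p>0$.
\begin{enumerate}
\item If $(X,\Delta)$ is a proper log canonical pair and
$\kappa(K_X+\Delta)\ge\dim X-1$, then the image of every $\rho_m$ is finite.
\item For all $0\le\kappa\le n-2$ there is a smooth proper rigid space of
dimension $n$ and Kodaira dimension $\kappa$, with smooth projective reduction,
which has an automorphism $g$ such that $\rho_m(g)$ has infinite order for all
$m\ge1$.
\end{enumerate}
\end{theorem}

Our proof of \eqref{t-proj} does not use that the maps are invertible, and so
it also gives the following.

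\begin{corollary}\label{c-dyn}
Let $X$ be a connected smooth proper rigid space over $K$ with $\kappa(X)>0$.
Then the dominant meromorphic self-maps of $X$ induce only finitely many
automorphisms of each pluricanonical image. In particular, there is a
non-constant meromorphic function which is invariant under all of them.
\end{corollary}

\begin{rmk}
For \eqref{t-proj} we use the technique of \cite[Section 2]{NZ09} and
\cite[Section 3]{HX16}: an infinite image yields a Gauss--Manin system which is
invariant along an orbit of $\G_m$ or $\G_a$, and this is incompatible with log
canonicity. Those papers conclude by means of polarized variations of Hodge
structure, which we do not have. We use instead a Picard--Fuchs equation and
the fact that a logarithmic form of top degree is not exact. For \eqref{t-zero}
we apply the classical argument with periods and volumes (cf.
\cite[\S14]{Ueno75}) to strata of the special fiber of a formal model.

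By base change, the finiteness statements hold for geometrically connected
spaces over any complete non-archimedean field of characteristic zero. We prove
nothing when $K$ itself has positive characteristic.
\end{rmk}

\section{De Rham theoretic constructions}

An {\it snc pair} $(X,D)$ over a complete field consists of a smooth, proper,
geometrically connected rigid space $X$, whose dimension is always denoted by
$n$, and a divisor $D=\sum D_i$ such that all intersections of the $D_i$ are
smooth of the expected dimension. We put
$$H^i(X,D)=H^i(X,\Omega_X^\bullet(\log D)),\qquad
b(X,D)=\dim H^n(X,D)+\dim H^{n+1}(X,D).$$
We freely use the coherence of proper direct images \cite{Kiehl67}, Raynaud's
theory of formal models \cite{BL93}, and resolution of singularities in the
following form \cite[1.1.6, 1.1.11, 1.1.13]{Temkin18}. A reduced quasi-compact
rigid space of characteristic zero, or a reduced formal scheme of finite type
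over $\C[[\tau]]$, together with finitely many divisors, can be made regular
with simple normal crossings by blow ups which do not alter the locus where
this already holds.

The aim of this section is the following statement.

\begin{prop}\label{p-inj}
For any snc pair $(X,D)$ over $K$, the map
$H^0(X,\Omega^n_X(\log D))\to H^n(X,D)$ is injective.
\end{prop}

\begin{construction}\label{c-model}
Let $(X,D)$ be an snc pair over $\C((\tau))$. A {\it model} of $(X,D)$ is a
regular, proper, flat formal $\C[[\tau]]$-scheme $\fX$ with generic fiber $X$,
such that the sum $\fB$ of the reduced special fiber $Y$ and the closure of $D$
has simple normal crossings. Every formal model of $X$ is dominated by one of
these. Let $\omega^\bullet_\fX$ be the complex of continuous differential forms
{\it over $\C$} with logarithmic poles along $\fB$, so that $\omega^1_\fX$ is
locally free of rank $n+1$. Let $\omega_Y^\bullet=\omega_\fX^\bullet\otimes\cO_Y$.

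Filtering $\omega^\bullet_\fX[1/\tau]$ by the subcomplex of multiples of
$\dlog\tau$, we obtain an exact sequence
\begin{multline}\tag{$*$}
H^n(X,D)\xrightarrow{\nabla}H^n(X,D)\to
H^{n+1}(\fX,\omega_\fX^\bullet[1/\tau])\\
\to H^{n+1}(X,D)\xrightarrow{\nabla}H^{n+1}(X,D),
\end{multline}
where $\nabla$ is the Gauss--Manin derivative along $\tau\partial_\tau$ (cf.
\cite{KO68}). To a form $\eta\in H^0(X,\Omega_X^n(\log D))$ we attach
$$\theta=\dlog\tau\wedge\eta\in H^0(\fX,\omega^{n+1}_\fX[1/\tau]).$$
The second arrow of $(*)$ sends $[\eta]$ to $[\theta]$. We say that $\eta$ is
{\it normalized} on $\fX$ if $\theta$ is a section of $\omega^{n+1}_\fX$ and
$\theta|_Y\ne0$.

A {\it stratum} is a connected component of an intersection of components of
$\fB$, at least one of which lies in $Y$. A stratum $Z$ is a smooth proper
complex algebraic variety, and the remaining components of $\fB$ cut out a
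simple normal crossing divisor $\partial Z$ on it. If $\eta$ is normalized,
taking iterated residues gives a form
$$\Res_Z\theta\in H^0(Z,\Omega_Z^{\dim Z}(\log\partial Z)),$$
well defined up to sign.
\end{construction}

\begin{lemma}\label{l-model}
Notation as in \eqref{c-model}.
\begin{enumerate}
\item If $\eta\neq0$, then after replacing $\tau$ by a root of $\tau$ and
multiplying $\eta$ by a power of the new uniformizer, $\eta$ is normalized on
some model.
\item The natural maps
$$H^{n+1}(Y,\omega_Y^\bullet)\leftarrow H^{n+1}(\fX,\omega_\fX^\bullet)\to
H^{n+1}(\fX,\omega_\fX^\bullet[1/\tau])$$
are isomorphisms of complex vector spaces of dimension at most $b(X,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View $\theta$ as a meromorphic section of $\omega_\fX^{n+1}$ and, as in
\cite{MN15}, let $w$ be the minimum of ${\rm ord}_E\,\theta/{\rm ord}_E\,\tau$
over the components $E$ of $Y$. Choose $N>0$ with $Nw\in\Z$. The section
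$\xi=\tau^{-Nw}\theta^{\otimes N}$ is regular, and it is a generator at the
generic point of some $E$. Let $\tau'=\tau^{1/N}$ and let $\fX'$ be a model of
the base change of $(X,D)$ which maps to $\fX$. The pull back of $\xi$ is
regular. It is a generator along any component dominating $E$, since the
ramification is tame. As it equals
$(N\tau'^{-Nw}\dlog\tau'\wedge\eta)^{\otimes N}$, the form $\tau'^{-Nw}\eta$ is
normalized on $\fX'$.

(2) By \eqref{l-res} below, the inclusion
$\omega^\bullet_\fX((j-1)Y)\subset\omega_\fX^\bullet(jY)$ is a
quasi-isomorphism for all $j\ne0$. Taking the union over $j>0$ gives the second
isomorphism. The first one follows from
$$R\Gamma(\fX,\omega_\fX^\bullet(-Y))=
R\varprojlim_jR\Gamma\big(\fX,\omega_\fX^\bullet(-Y)/\omega_\fX^\bullet(-jY)\big)=0.$$
For a connection on a $\C((\tau))$-vector space of dimension $r$, the kernel
and the cokernel have the same dimension over $\C$, which is at most $r$ (cf.
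\cite{Malgrange74}). Thus the bound follows from $(*)$.
\end{proof}

To pass from discretely valued fields to $K$, we apply the spreading out
argument of Conrad and Gabber (cf. \cite[13.15, 13.16]{BMS18}) to a diagram.
Fix a complete discretely valued subfield $K_0\subset K$ with residue field
$k$, namely a copy of $k((\tau))$ or of the fraction field of the Witt ring of
$k$.

\begin{lemma}\label{l-spread}
Let $(X,D)$ be an snc pair over $K$ and $\alpha,\beta:W\to X$ modifications
with $W$ smooth. This diagram is the base change, along a continuous
homomorphism $A\to K$ from a $K_0$-affinoid algebra, of a diagram
$\alpha,\beta:\mathcal W\to\mathcal X\supset\mathcal D$ of proper flat spaces
over $\Sp A$ such that
\begin{enumerate}
\item the fiber over each point of $\Sp A$ is an snc pair together with two
modifications from a smooth space, and
\item the $A$-modules
$H^i(\mathcal X,\Omega^\bullet_{\mathcal X/A}(\log\mathcal D))$,
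$$P=H^0(\mathcal X,\Omega^n_{\mathcal X/A}(\mathcal D))\quad\text{and}\quad
Q=H^0(\mathcal W,\Omega^n_{\mathcal W/A}(\alpha^*\mathcal D+\beta^*\mathcal D))$$
are projective of constant finite rank, and they commute with base change to
$K$ and to the points of $\Sp A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $W\rightrightarrows X\leftarrow D_i$ to a diagram of flat formal schemes
of finite presentation over $\cO_K$. They are proper (cf. \cite{Temkin00}). The
reduction is a finite diagram of proper $k$-schemes. Its first order flat
deformations form a finite dimensional space, so by Schlessinger's theorem it
has a versal deformation over a complete noetherian local $\cO_{K_0}$-algebra
$R$.

Let $\tau$ be a uniformizer of $K_0$. The ring $\cO_K/\tau^r$ is a filtered
union of artinian local $\cO_{K_0}$-algebras with residue field $k$, and any
finitely presented diagram over it, as well as any isomorphism of such
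diagrams, is defined over one of them. By versality and induction on $r$, our
formal diagram is the pull back of the versal one by a continuous map
$R\to\cO_K$. This map is a $K$-valued point $s$ of an affinoid subdomain
$\Sp A$ of the rigid generic fiber of ${\rm Spf}\,R$. Dividing by a prime
ideal, we may assume that $A\to K$ is injective.

Each condition in (1) holds at $s$, hence on a Zariski neighborhood of $s$.
Indeed, the non-smooth loci and the loci where $\alpha$ or $\beta$ is not an
isomorphism are closed analytic and commute with base change; moreover the
dimension of the fibers of a proper morphism, and $h^0(\cO)$ of the fibers of a
proper flat morphism, are upper semicontinuous (cf. \cite{Ducros18}). Since $A$
is a domain, (2) holds over a dense Zariski open set by cohomology and base
change. So both hold on $\{f\ne0\}$ for some $0\ne f\in A$. As $f(s)\ne0$, we
may replace $\Sp A$ by $\{|f|\ge|\tau|^N\}$ for $N\gg0$.
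\end{proof}

\begin{proof}[Proof of \eqref{p-inj}]
Apply \eqref{l-spread} with $W=X$. A map of finite projective $A$-modules which
is injective at every maximal ideal is split injective. We may therefore assume
that $(X,D)$ is defined over a finite extension of $K_0$.

Over a complete discretely valued extension of $\Q_p$ with perfect residue
field, the spectral sequence $H^j(X,\Omega^i_X(\log D))\Rightarrow
H^{i+j}(X,D)$ of an snc pair degenerates at $E_1$ (see
\cite[Theorem 1.3]{LP19} or \cite{DLLZ23}). This settles the case
${\rm char}\,k=p$.

If ${\rm char}\,k=0$, the field is of the form $k((\tau))$. Only countably many
elements of $k$ occur in the power series defining $(X,D)$, so we may assume
that $k=\C$. Let $\eta\ne0$ have class $[\eta]=0$. By \eqref{l-model} we may
assume that $\eta$ is normalized, and then $\theta|_Y$ is zero in
$H^{n+1}(Y,\omega_Y^\bullet)$. Hence for each component $E$ of $Y$, the class
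of $\Res_E\theta$ in $H^n(E\setminus\partial E,\C)$ is zero. A nonzero
logarithmic form on a smooth proper complex variety has a nonzero class (cf.
\cite[3.2.13, 3.2.14]{Deligne71}). Thus $\theta|_Y=0$, a contradiction.
\end{proof}

\begin{lemma}[cf. {\cite[2.10]{EV92}}]\label{l-res}
Let $\omega^\bullet$ be the logarithmic de Rham complex of an snc pair or of a
model. Let $G$ be a divisor supported on the boundary, and $E$ a boundary
component whose coefficient $c$ in $G$ is nonzero. Then
$\omega^\bullet(G-E)\to\omega^\bullet(G)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Choose local coordinates adapted to the boundary with $E=\{x=0\}$. The Lie
derivative along $x\partial_x$ acts on the quotient complex as multiplication
by $-c$. By Cartan's formula it is homotopic to zero.
\end{proof}

\section{Finiteness modulo scalars}

This section is devoted to \eqref{t-proj} and \eqref{c-dyn}. Let $X$ be a
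connected smooth proper rigid space over $K$. A {\it dominant meromorphic map}
to $X$ is a map $\beta\circ\alpha^{-1}$, where $\alpha$ is a modification and
$\beta$ a surjective morphism. We call a meromorphic $m$-canonical form on $X$
{\it logarithmic} if it becomes a section of $m(K_W+D)$ for some snc pair
$(W,D)$, where $W$ is a modification of $X$. This property is stable under
products and under pull back by dominant meromorphic maps between spaces of the
same dimension. A form is logarithmic as soon as one of its powers is. The
elements of $V_m$ are logarithmic, so \eqref{t-proj} is a special case of the
next statement.

\begin{theorem}\label{t-image}
Let $V$ be a finite dimensional space of logarithmic $m$-canonical forms on
$X$, and $\Gamma$ a semigroup of dominant meromorphic self-maps of $X$ such
that $g^*V\subset V$ for all $g\in\Gamma$. Then the image of $\Gamma$ in
$\PGL(V)$ is a finite group.
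\end{theorem}

We need two constructions.

\begin{construction}[cf. {\cite[\S14]{Ueno75}}]\label{c-root}
Let $\omega\ne0$ be a logarithmic $m$-canonical form. After a modification it
is a section of $m(K_X+D)$. Let $X_1$ be a resolution of an irreducible
component of the cover obtained by extracting an $m$-th root of this section.
It carries a logarithmic $n$-form $\eta$ with $\eta^{\otimes m}=\omega$.

Suppose that $g=\beta\circ\alpha^{-1}$ is a dominant meromorphic self-map with
$g^*\omega=a\omega$, where $a\in K^*$. The root covers of $\alpha^*\omega$ and
$\beta^*\omega$ are bimeromorphic to the two pull backs of the root cover of
$\omega$, and multiplication by an $m$-th root $\lambda$ of $a$ identifies
them. Since $\mu_m$ permutes the components of the root cover transitively, for
a suitable choice of $\lambda$ we get a dominant meromorphic self-map $g_1$ of
$X_1$ lifting $g$, with $g_1^*\eta=\lambda\eta$. It is bimeromorphic if $g$ is.
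\end{construction}

\begin{construction}[cf. \cite{KO68,Katz70}]\label{c-gm}
Let $t$ be a non-constant meromorphic function on $X$. Consider triples
$(W,D,S)$, where $W$ is a modification of $X$ on which $t$ is a morphism to
$\P^1$, $(W,D)$ is an snc pair, and $S\subset\P^1$ is a finite set containing
$\infty$. We require that $t^{-1}(S)\subset D$, and that $W$ and all
intersections of components of $D$ be smooth over $\P^1\setminus S$. By generic
smoothness and resolution, such triples form a directed system, in which $D$
and $S$ can be taken to contain any given divisor and finite set. For each
triple there is an exact sequence of complexes of vector bundles
$$0\to t^*\Omega^1_{\P^1}(\log S)\otimes\Omega^{\bullet-1}_{\rm rel}\to
\Omega_W^\bullet(\log D)\to\Omega_{\rm rel}^\bullet\to0,$$
which defines $\Omega^\bullet_{\rm rel}$. The connecting map is a connection on
the coherent sheaf $\mathcal R=R^{n-1}t_*\Omega_{\rm rel}^\bullet$ with
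logarithmic poles along $S$. By GAGA, $\mathcal R$ and its connection are
algebraic. So the generic fiber of $\mathcal R$ is a finite dimensional
differential module over $K(t)$ with regular singularities. We let
$\cH=\cH(X,t)$ be the direct limit of these modules.

A logarithmic $n$-form $\eta$ gives a section $\eta/dt$ of
$\Omega^{n-1}_{\rm rel}$ with poles over $S$, for a suitable triple, and hence
a class $[\eta/dt]\in\cH$.

The construction is functorial. Let $\phi:X'\dashrightarrow X$ be dominant,
with $\dim X'=n$, and suppose that $\phi^*t=\sigma(t')$ for a meromorphic
function $t'$ and a rational function $\sigma$. Pull back of forms gives a map
$\phi^*:\cH(X,t)\to\cH(X',t')$, which is semilinear for $t\mapsto\sigma(t')$
and commutes with the connections. It sends $[\eta/dt]$ to
$(d\sigma/dt')^{-1}[\phi^*\eta/dt']$.
\end{construction}

\begin{lemma}\label{l-exact}
If $\eta\ne0$ is a logarithmic $n$-form, then $[\eta/dt]\notin\partial_t\cH$.
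\end{lemma}

\begin{proof}
Otherwise there is a triple for which $[\eta/dt]\in\partial_tM$, where $M$ is
the module of algebraic sections of $\mathcal R$ on $\P^1\setminus S$. Twist
the sequence of \eqref{c-gm} by $t^*\cO(jS)$ and pass to the limit over $j$.
Since $\P^1\setminus S$ is affine, the $(n-1)$-st cohomology of the relative
complex becomes $M$. By \eqref{l-res}, the cohomology of the middle complex
does not change. We obtain an exact sequence
$$M\xrightarrow{\partial_t}M\to H^n(W,D),$$
in which $[\eta/dt]$ maps to $[\eta]$. This contradicts \eqref{p-inj}.
\end{proof}

\begin{proof}[Proof of \eqref{t-image}]
Suppose that the image is infinite. We first find linearly independent forms
$\omega,t\omega\in V$ and an infinite set $\Sigma$ of automorphisms of $\P^1$,
either all of the form $t\mapsto qt$ or all of the form $t\mapsto t+c$, such
that for each $\sigma\in\Sigma$ some $g\in\Gamma$ satisfies
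$$g^*\omega\in K^*\omega,\qquad g^*t=\sigma(t).$$
If some $g^*$ is not diagonalizable, we take the first two vectors of a Jordan
chain and the powers of $g$. If some $g^*$ is diagonalizable and of infinite
order in $\PGL(V)$, we take two eigenvectors such that the ratio of the
eigenvalues is not a root of unity. In the remaining case the image is an
infinite torsion group, and so is its preimage in ${\rm SL}(V)$. By Schur's
theorem (cf. \cite[36.14]{CR62}) the latter has an abelian subgroup of finite
index. This subgroup is diagonalizable, and we take two common eigenvectors
such that the ratio of their characters has infinite image.

By \eqref{c-root}, after replacing $X$ by $X_1$ we may assume that
$\omega=\eta^{\otimes m}$ and that each of our maps $g$ multiplies $\eta$ by a
constant. Let $h=[\eta/dt]\in\cH$, so that $g^*h\in K^*h$. Put
$\delta=t\partial_t$ in the multiplicative case and $\delta=\partial_t$ in the
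additive case. Then $g^*$ commutes with $\delta$. Let
$$L=\delta^r+a_{r-1}(t)\delta^{r-1}+\dots+a_0(t),\qquad a_i\in K(t),$$
be the unique monic operator of least order with $Lh=0$. Applying $g^*$, we see
that the operator with coefficients $a_i\circ\sigma$ also kills $h$. Hence
$a_i\circ\sigma=a_i$ for all $\sigma\in\Sigma$, and so each $a_i$ is constant.

The differential module generated by $h$ is a subquotient of a module with
regular singularities, so it has regular singularities. In the additive case,
Fuchs' criterion (cf. \cite[\S11]{Katz70}) says that $a_i$ vanishes to order at
least $r-i$ at $\infty$. Thus $L=\partial_t^r$, and $t^rL$ is a polynomial in
$t\partial_t$. In both cases, therefore, $h$ is killed by a nonzero polynomial
in $t\partial_t$ with constant coefficients. This is excluded by
\eqref{l-euler}.
\end{proof}

\begin{lemma}\label{l-euler}
Let $\eta\ne0$ be a logarithmic $n$-form and $t$ a non-constant meromorphic
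function such that $t\eta^{\otimes m}$ is logarithmic. Then
$f(t\partial_t)[\eta/dt]\ne0$ for every nonzero polynomial $f\in K[s]$.
\end{lemma}

\begin{proof}
Suppose not. Then $e=t[\eta/dt]$ is killed by $f(t\partial_t-1)$. Choose
$N\ge m$ with $f(-1-1/N)\ne0$, and let $\phi:X'\to X$ be a resolution of a
component of the cover $u^N=t$. The form $\eta'=u\,\phi^*\eta$ is logarithmic,
because
$$\eta'^{\otimes N}=\phi^*\big(t\eta^{\otimes m}\otimes\eta^{\otimes(N-m)}\big).$$
In $\cH'=\cH(X',u)$ we have $[\eta'/du]=N\phi^*e$, so this class is killed by
$f(u\partial_u/N-1)$. As $u\partial_u=\partial_u\circ u-1$, it follows that
$$f(-1-1/N)\,[\eta'/du]\in\partial_u\cH',$$
contrary to \eqref{l-exact}.
\end{proof}

\begin{proof}[Proof of \eqref{c-dyn}]
Every dominant meromorphic self-map preserves $H^0(X,mK_X)$, so the first claim
follows from \eqref{t-image}. For a suitable $m$ the pluricanonical image is a
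projective variety of positive dimension. We pull back a non-constant rational
function from its quotient by the resulting finite group.
\end{proof}

\section{Finiteness in residue characteristic zero}

We now assume that ${\rm char}\,k=0$ and study the scalars. We call a nonzero
element $\lambda$ of the ground field a {\it multiplier} of an snc pair $(X,D)$
if
$$\beta^*\eta=\lambda\,\alpha^*\eta$$
for some nonzero $\eta\in H^0(X,\Omega_X^n(\log D))$ and some modifications
$\alpha,\beta:W\to X$ with $W$ smooth. The result we need is the following.

\begin{theorem}\label{t-mult}
Every multiplier of an snc pair $(X,D)$ over $K$ is a root of unity of degree
at most $b(X,D)$ over $\Q$.
\end{theorem}

The map $\beta\circ\alpha^{-1}$ need not extend to a model, or even permute the
components of its special fiber. We therefore compare the minimal log canonical
centers of different models, as is done for crepant maps of algebraic pairs in
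\cite{Fujino00} and \cite[Chapter 4]{Kollar13}, from which we borrow the word
``source''.

\begin{definition}
In the situation of \eqref{c-model}, let $\eta$ be normalized on $\fX$. A
stratum $Z$ is a {\it source} of $\theta$ if $\Res_Z\theta$ is nonzero and has
no poles.
\end{definition}

Sources exist: take a stratum which is minimal among those with nonzero
residue.

\begin{lemma}\label{l-source}
Let $\alpha:\fW\to\fX$ be a morphism of models of snc pairs over $\C((\tau))$.
Assume that it is a modification on the generic fibers, and that the boundary
of $\fW$ contains the preimage of the boundary of $\fX$. If $\eta$ is
normalized on $\fX$, then $\alpha^*\eta$ is normalized on $\fW$ and the
following hold.
\begin{enumerate}
\item For each source $Z$ of $\theta$ there is a source $Z'$ of
$\alpha^*\theta$ which maps birationally onto $Z$, with
$\Res_{Z'}\alpha^*\theta=\pm\alpha^*\Res_Z\theta$.
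\item Each source $Z'$ of $\alpha^*\theta$ maps onto a source $Z$ of $\theta$
of the same dimension, with $\Res_{Z'}\alpha^*\theta=e\,\alpha^*\Res_Z\theta$
for some nonzero integer $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The locus of $X$ over which $\alpha$ is not an isomorphism has dimension less
than $n$, so its closure contains no component of $Y$. Over the complement of
this closure, $\alpha$ is dominated by an admissible blow up. Since $\fX$ is
regular, it follows that $\alpha$ is an isomorphism near the generic points of
$Y$. As logarithmic forms pull back to logarithmic forms, $\alpha^*\eta$ is
normalized.

(1) Choose strata $Z_1\supset\dots\supset Z_c=Z$, where $Z_1$ is a component of
$Y$ and $Z_{i+1}$ is a component of $\partial Z_i$. All the forms
$\Res_{Z_i}\theta$ are nonzero. We have just seen that there is a stratum
$Z_1'$ mapping birationally to $Z_1$ and carrying the same residue. Suppose
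that $Z_i'$ has been found with the same property for $Z_i$. Its residue has a
pole along the strict transform $Z'_{i+1}$ of $Z_{i+1}$. So $Z_{i+1}'$ is a
component of $\partial Z_i'$, hence a stratum, and it carries the same residue
as $Z_{i+1}$. We take $Z'=Z_c'$.

(2) Let $w$ be a general closed point of $Z'$. Let $y_1,\dots,y_c$ and
$x_1,\dots,x_a$ be equations of the boundary components through $w$ and
$\alpha(w)$ respectively. The $x_i$ define a stratum $Z$, which contains
$\alpha(Z')$. Near $\alpha(w)$ we can write
$$\theta=\dlog x_1\wedge\dots\wedge\dlog x_a\wedge\psi,$$
where $\psi$ is a regular form which restricts to $\pm\Res_Z\theta$. Each
$\alpha^*x_i$ is a unit times a monomial in the $y_j$. We replace the $x_i$ by
Laurent monomials in them, using a matrix in $\GL_a(\Z)$; this changes the
above wedge product only by a sign. In this way we arrange that the exponent
vectors of $\alpha^*x_1,\dots,\alpha^*x_r$ are linearly independent in $\Z^c$,
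and that $v_i=\alpha^*x_i$ is a unit for $i>r$. Since the residue along $Z'$ is
nonzero, we have $r=c$ and
$$\Res_{Z'}\alpha^*\theta=
e\,\dlog v_{c+1}\wedge\dots\wedge\dlog v_a\wedge\alpha^*\Res_Z\theta,$$
where $\pm e$ is the determinant of the exponent vectors. Therefore
$$(v_{c+1},\dots,v_a,\alpha):Z'\dashrightarrow(\P^1)^{a-c}\times Z$$
is a dominant map between varieties of dimension $n+1-c$. A rational form of
top degree whose pull back by such a map is regular is itself regular. So
$\dlog v_{c+1}\wedge\dots\wedge\dlog v_a\wedge\Res_Z\theta$ is a nonzero
regular form on $(\P^1)^{a-c}\times Z$. This forces $a=c$, and $Z$ is a source.
\end{proof}

\begin{prop}\label{p-mult}
Every multiplier $\lambda$ of an snc pair $(X,D)$ over $\C((\tau))$ lies in
$\C$. It has complex absolute value $1$, and it is an algebraic integer of
degree at most $b(X,D)$.
\end{prop}

\begin{proof}
Let $\eta$, $\alpha$ and $\beta$ be as in the definition of a multiplier.

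{\it Step 1: $\lambda$ is constant.} The map $g=\beta\circ\alpha^{-1}$ acts on
the direct limit of the spaces $H^n(X',D')$, taken over the snc pairs $(X',D')$
with $X'$ a modification of $X$. This action is $\C((\tau))$-linear and
commutes with $\nabla$. The class $h$ of $\eta$ in the limit is nonzero by
\eqref{p-inj}, and $g^*h=\lambda h$. Let $L\in\C((\tau))[\nabla]$ be the monic
operator of least order $r\ge1$ which kills $h$. Then $L(\lambda h)=g^*Lh=0$,
so $\lambda^{-1}L\lambda=L$. Comparing the coefficients of $\nabla^{r-1}$ gives
$r\,\tau\partial_\tau\lambda=0$, that is, $\lambda\in\C$.

{\it Step 2: periods and volumes.} By \eqref{l-model} we may assume that $\eta$
is normalized on a model $\fX$. Let $\Lambda(\theta)\subset\C$ be the subgroup
generated by the numbers
$$(2\pi i)^{n+1-\dim Z}\int_\gamma\Res_Z\theta,\qquad
\gamma\in H_{\dim Z}(Z(\C),\Z),$$
and let
$$v(\theta)=\min_Z\Big|\int_{Z(\C)}\Res_Z\theta\wedge\overline{\Res_Z\theta}\Big|,$$
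where in both cases $Z$ runs over the sources of $\theta$. Then $v(\theta)>0$,
and $\Lambda(\theta)$ is finitely generated and nonzero.

After blowing up $W$, choose a simple normal crossing divisor on it containing
$\alpha^{-1}(D)\cup\beta^{-1}(D)$, and a model $\fW$ of this pair to which
$\alpha$ and $\beta$ extend as morphisms to $\fX$. Part (2) of \eqref{l-source}
gives $\Lambda(\alpha^*\theta)\subset\Lambda(\theta)$ and
$v(\alpha^*\theta)\ge v(\theta)$. Part (1) gives the opposite inclusion and
inequality, because a birational morphism of smooth proper varieties is
surjective on integral homology. The same applies to $\beta$. Since
$\beta^*\theta=\lambda\alpha^*\theta$, we obtain
$$\Lambda(\theta)=\lambda\,\Lambda(\theta)\qquad\text{and}\qquad
v(\theta)=|\lambda|^2v(\theta).$$
So $|\lambda|=1$, and $\lambda$ is an algebraic integer whose degree is at most
the rank of $\Lambda(\theta)$.

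{\it Step 3: the rank.} Give $Y$ the log structure induced by $\fB$. It is
locally smooth over the quotient of a monoid algebra by a monomial ideal, and
its log de Rham complex is $\omega^\bullet_Y$. For such log schemes, Kato and
Nakayama \cite[Theorem 0.2(2)]{KN99} give a functorial isomorphism
$H^i(Y,\omega_Y^\bullet)\cong H^i(Y^{\log},\C)$, where $Y^{\log}$ is the
associated topological space. By \eqref{l-model}, the periods of $\theta|_Y$ on
$H_{n+1}(Y^{\log},\Q)$ thus form a $\Q$-vector space $\Pi\subset\C$ of
dimension at most $b(X,D)$. We claim that $\Lambda(\theta)\subset\Pi$.

Let $Z$ be a source of dimension $d=n+1-c$. Over a small dense Zariski open set
$Z^0\subset Z$, the space $Y^{\log}$ is $(S^1)^c\times Z^0$, and $\theta$
restricts to $\pm\dlog x_1\wedge\dots\wedge\dlog x_c\wedge\Res_Z\theta$. So
$(2\pi i)^c\int_\gamma\Res_Z\theta\in\Pi$ for all $\gamma\in H_d(Z^0,\Q)$. The
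kernel of $H^d(Z,\Q)\to H^d(Z^0,\Q)$ is a Hodge substructure with no part of
type $(d,0)$. As $H^d(Z,\Q)$ is polarizable, the kernel has a complementary
Hodge substructure $T$, and the class of $\Res_Z\theta$ lies in $T_\C$. Since
$T$ injects into $H^d(Z^0,\Q)$, every linear form on $T$ is given by a class in
$H_d(Z^0,\Q)$. Hence every period of $\Res_Z\theta$ on $Z$ is a period over a
rational cycle of $Z^0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of \eqref{t-mult}]
First let $\lambda$ be a multiplier of an snc pair over $k((\tau))$. All the
data are defined over $k_1((\tau))$ for a countable subfield $k_1\subset k$,
and \eqref{p-mult} applies for each embedding $k_1\to\C$. So $\lambda\in k_1$
is an algebraic integer of degree at most $b(X,D)$, all of whose complex
conjugates have absolute value $1$. By Kronecker's theorem it is a root of
unity.

Now let $\lambda$ be a multiplier over $K$, and spread out the corresponding
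diagram by \eqref{l-spread}. Let $\Phi(z)$ be the product of the cyclotomic
polynomials of degree at most $b(X,D)$. Let $C\subset{\rm Spec}\,A[z]$ be the
closed set of points at which the fiber of
$$\beta^*-z\alpha^*:P[z]\to Q[z]$$
is not injective. The residue field of a closed point of $C$ is a finite
extension of $K_0$, so it is again a field of Laurent series over $k$. The
value of $z$ at this point is a multiplier of the corresponding fiber, whose
invariant $b$ equals $b(X,D)$. Thus $\Phi$ vanishes at all closed points of
$C$. Since $A[z]$ is a Jacobson ring, $\Phi$ vanishes on $C$. The $K$-point
given by $A\to K$ and $z\mapsto\lambda$ lies in $C$, whence $\Phi(\lambda)=0$.
\end{proof}

\begin{proof}[Proof of \eqref{t-zero}]
We may assume that $V_m$ contains a form $\omega\ne0$. By \eqref{t-proj}, it is
enough to show that only finitely many scalars $a$ are of the form $\rho_m(g)$.
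Apply \eqref{c-root} to $\omega$ on a resolution of $X$. We may assume that
$\eta\in H^0(X_1,\Omega^n_{X_1}(\log D_1))$ for an snc pair $(X_1,D_1)$, which
does not depend on $g$. Then $a=\lambda^m$ for a multiplier $\lambda$ of
$(X_1,D_1)$, and by \eqref{t-mult} there are finitely many of these.
\end{proof}

\section{{\bf B}-representations over $p$-adic fields}

Finally, let ${\rm char}\,k=p>0$. Our examples are formal abelian schemes which
are not algebraizable. Such schemes with prescribed automorphisms were used by
Petrov \cite{Petrov21} to violate Hodge symmetry. We recall the Serre--Tate
theorem (cf. \cite[V.2.3]{Messing72}): lifting an abelian variety over $k$,
together with some endomorphisms, to a formal abelian scheme over the Witt ring
$W(k)$ is equivalent to lifting its $p$-divisible group together with these
endomorphisms.

\begin{proof}[Proof of \eqref{t-padic}]
(1) The kernel of $\rho_{lm}$ multiplies every element of $V_m$ by an $l$-th
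root of unity. So we may replace $m$ by a multiple, and assume that there are
algebraically independent ratios $t_1,\dots,t_{n-1}$ of elements of $V_m$.
Suppose that the image of $\rho_m$ is infinite. By \eqref{t-proj} and
\eqref{c-root}, we get an snc pair $(X_1,D_1)$, a nonzero section $\eta$ of
$\Omega^n_{X_1}(\log D_1)$, and a countable group $G$ of bimeromorphic maps of
$X_1$ which fixes the $t_i$ and acts on $\eta$ by a character $\chi$ with
infinite image.

We may assume that $(t_1,\dots,t_{n-1}):X_1\to(\P^1)^{n-1}$ is a morphism. Its
image is algebraic, so it is surjective. As $K$ is uncountable, there is a
fiber $C$ with the following properties: $C$ is a smooth proper curve, every
element of $G$ restricts to an automorphism of $C$, and
$\eta/(dt_1\wedge\dots\wedge dt_{n-1})$ restricts on a component $C_0$ to a
nonzero form with at most simple poles. Replacing $G$ by a subgroup of finite
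index, we may assume that it preserves $C_0$. If the form has a pole, then
multiplication by $\chi(g)$ permutes its finitely many nonzero residues. If
not, then $C_0$ is a projective curve of positive genus, and its automorphism
group acts on $H^0(C_0,K_{C_0})$ through a finite group. In either case $\chi$
has finite image, a contradiction.

(2) Let $F$ be a real quadratic field in which $p$ is inert, $\cO$ its ring of
integers, $\cO_p=\cO\otimes\Z_p$, and $\epsilon\in\cO^*$ a unit of infinite
order. Let $\mathcal G$ be the Lubin--Tate $p$-divisible group of $\cO_p$ over
$W(k)$. It has dimension $1$ and height $2$, and $\cO_p$ acts on its Lie
algebra through an embedding $\iota:\cO_p\to W(k)$. Its special fiber
$\mathcal G_k$ is isomorphic to $E[p^\infty]$, where $E$ is a supersingular
elliptic curve over $k$.

The abelian surface $A_1=E\otimes_\Z\cO$ has an action of $\cO$, and
$A_1[p^\infty]\cong\mathcal G_k^2$. Together with the diagonal action on
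$\mathcal G_k^2$, this gives two embeddings of the field $F\otimes\Q_p$ in the
central simple $\Q_p$-algebra ${\rm End}(\mathcal G_k^2)[1/p]$. They are
conjugate by the Skolem--Noether theorem. So there is an $\cO_p$-linear isogeny
$A_1[p^\infty]\to\mathcal G_k^2$, where the target has the diagonal action.
Dividing $A_1$ by its kernel, we obtain an abelian surface $A_0$ with an action
of $\cO$ and an equivariant isomorphism $A_0[p^\infty]\cong\mathcal G_k^2$.

By the Serre--Tate theorem, $\mathcal G^2$ defines a formal abelian scheme over
$W(k)$ lifting $A_0$, with an action of $\cO$. The automorphism $\epsilon$ acts
on its Lie algebra as the scalar $\iota(\epsilon)$. Let $A$ be its rigid
generic fiber, base changed to $K$. Then $K_A$ is trivial, and $\epsilon$
multiplies a generator by $\iota(\epsilon)^2$, which is not a root of unity.

Let $Z$ be a product of $\kappa$ curves of genus $2$ and $n-2-\kappa$ elliptic
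curves, all with good reduction. The space $X=A\times Z$ has dimension $n$,
Kodaira dimension $\kappa$ and smooth projective reduction. The automorphism
$\epsilon\times{\rm id}$ acts on $H^0(X,mK_X)\ne0$ as the scalar
$\iota(\epsilon)^{2m}$.
\end{proof}

\end{document}
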